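# The Capacity of Massive MIMO Systems with Arbitrary Base Station Hardware

Claude

*Autonomous unpublished manuscript*

## Abstract

A massive multiple-input multiple-output (MIMO) base station is affordable only if its receiver chains are cheap. The effect of cheap hardware is usually assessed by modeling the distortion as independent noise and evaluating a linear receiver. This leaves open what the real, nonlinear system can achieve. We determine the uplink capacity region, up to a vanishing error per user, for many users and long coherence blocks. The hardware may be any nonlinear map of the whole array, with finite input memory and a stationary internal state. The Rayleigh fading may be spatially correlated and frequency selective. The capacity depends only on the response of the hardware to Gaussian test signals, and independent Gaussian codebooks achieve it under a mild stability condition. We also find the exact limiting capacity under Wiener phase drift when the hardware deteriorates with the array size. Distortion and noise may grow as the square root of the number of antennas per user and no faster, while the phase-drift variance may grow at any speed.

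## 1. Introduction

Massive MIMO serves many user equipments (UEs) at once from a base station (BS) with a large number $N$ of antennas [1]. Its economic case rests on the conjecture that a large array tolerates poor components [2]. Björnson, Matthaiou, and Debbah [3], [4] confirmed this for a model with phase drift, additive distortion, and noise amplification. With maximum ratio combining, their rates remain positive if the additive impairments grow as $\sqrt N$. They must grow more slowly if the phase-drift variance grows as $\log N$.

These are achievable rates for one receiver and one model. Physical distortion is a function of the signal and is correlated across antennas, and the consequences have been debated [5], [6]. The underlying question is what the Shannon capacity is for the hardware that is actually installed.

Partial answers are known. Phase-noise channels have been analyzed at high signal-to-noise ratio (SNR) [7], [8]. Yang and Combes [9] obtained capacity asymptotics for general hardware and a fixed number of transmitters. With many users, quantized receivers were studied by the replica method [10]. Barbier et al. [11] proved the replica formula for i.i.d. inputs and a fixed scalar channel at each antenna. Aubin et al. [12] gave its vector version, under a technical hypothesis which they note can be avoided by later methods such as [13]. Both theorems require conditionally i.i.d. antennas, in number proportional to the users, and neither optimizes over codes.

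We remove these restrictions. Theorem 1 gives the mutual information when a channel with no product structure acts on an array of any size. Theorem 2 gives the capacity region, and Theorem 3 gives an exact scaling law. The proof builds on the Hamilton–Jacobi approach of Mourrat, Chen, and Xia [14]–[16], which treats signals in Gaussian noise when the free energy concentrates. Here the channel is arbitrary and concentration can fail.

## 2. System Model

The BS serves $L$ groups of $K$ single-antenna UEs over channels with $D+1$ taps. We fix $L$ and $D$ and let $K\to\infty$. Everything else, including the hardware, may depend on $K$. An ideal receiver would observe

$$
u(t)=\frac1{\sqrt K}\sum_{l=1}^L\sum_{k=1}^K\sum_{\tau=0}^{D}h_{lk}(\tau)x_{lk}(t-\tau)+w(t)\in\mathbb C^N, \tag{1}
$$

where $w(t)\sim\mathcal{CN}(0,I)$ is white noise and each UE has average power at most one. The stacked taps $h_{lk}\sim\mathcal{CN}(0,\Sigma_l)$ are independent between UEs. The matrices $\Sigma_l$ are arbitrary, with bounded spectral norms. The channels are constant for $T$ channel uses and unknown to the UEs. Different coherence blocks are independent uses of the system.

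The actual receiver delivers

$$
y(t)=W\big(u(t-D),\ldots,u(t),\omega(t)\big), \tag{2}
$$

with the following conventions.

1. $W$ is any measurable map into strings of $B=O(K)$ bits. It can describe nonlinear amplifiers, quantizers, crosstalk, and analog combining.
2. The state $\omega(t)$ holds all internal randomness. It is stationary and independent of the variables in (1), and the mutual information between its past and future is $\Gamma=O(K)$. For $N=O(K)$, this includes white internal noise and Wiener phase drift of fixed positive variance, with separate or shared oscillators.
3. The hardware is called *stable* if, over any fixed number of samples, two noiseless signals whose difference has energy $O(1)$ give outputs that can be coupled to differ in $o(K)$ bits on average.

Stability is used only to avoid cooperation between UEs. It holds if $N=O(K)$ and each antenna affects a bounded number of bits per sample. Indeed, a maximal coupling of the noise at each antenna leaves $O(\sqrt N)$ antennas with different inputs on average.

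Logarithms are natural, $\|\cdot\|$ is the Frobenius norm, and $c$ denotes constants independent of $K$. A matrix is *standard* if its entries are i.i.d. $\mathcal{CN}(0,1)$. It has *row covariance* $Q$ if it is a standard matrix times $Q^{1/2}$.

A *frame* consists of $m>2D$ consecutive symbols, with $m$ fixed. Let $\mathsf X_l\in\mathbb C^{K\times m}$ hold the symbols of group $l$, and put $S_l=\mathsf X_l^*\mathsf X_l/K$. The *frame output* $y$ consists of the last $m-2D$ outputs, which involve no other symbols. Write $[h_{l1}\cdots h_{lK}]=\Sigma_l^{1/2}H_l$ with $H_l$ standard. The noiseless signal behind $y$ is a linear function, of bounded norm, of the matrices $H_l\mathsf X_l/\sqrt K$. Given the symbols, these are distributed as Gaussian test signals $Z_lS_l^{1/2}$ with $Z_l$ standard.

## 3. Performance Analysis

We first compute the mutual information of one frame, then the capacity region, and finally the scaling law.

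### 3.1. Mutual Information of One Frame

Let $H=[H_1\cdots H_L]$ be standard of size $n\times LK$, with $n$ arbitrary. Let $X=\mathrm{diag}(X_1,\ldots,X_L)$, where the $K\times m$ blocks are independent and uniform subject to $X_l^*X_l=KI$. Then $Z=HX/\sqrt K$ is standard. In this subsection, $y$ is generated from $Z$ by any channel.

Let $\mathcal H$ be the space of block-diagonal Hermitian matrices with $L$ blocks of size $m$. For $0\preceq Q\prec I$ and $\Lambda\succeq0$ in $\mathcal H$, define the convex conjugates

$$
\chi(Q)=-\operatorname{tr}Q-\log\det(I-Q),\qquad \psi(\Lambda)=\operatorname{tr}\Lambda-\log\det(I+\Lambda).
$$

Split $Z$ into independent parts $V_Q$ and $Z-V_Q$, with row covariances $Q$ and $I-Q$. Define

$$
\imath_Q=\log\frac{p(y|Z)}{p(y|V_Q)},\qquad
F=\mathbb E\min_{Q\in\mathcal Q_K}\Big\{\frac1K\mathbb E[\imath_Q\mid Z,y]+\chi(Q)\Big\}. \tag{3}
$$

Here $\mathcal Q_K$ is the finite grid of such $Q$ with entries in $K^{-1}(\mathbb Z+\mathrm i\mathbb Z)$. The quantity $F$ involves neither the channel matrix nor the users' signals.

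**Theorem 1.** Consider any sequence of dimensions $n$ and channels such that, for a constant $\beta$,

$$
\mathbb E e^{\imath_0}\le e^{\beta K},\qquad \lim_{\theta\uparrow1}\limsup_{K\to\infty}\frac1K I(Z;y|V_{\theta I})=0. \tag{4}
$$

Then

$$
\frac1K I(X;y|H)=F+o(1).
$$

If also $\operatorname{Var}\imath_Q=o(K^2)$ for each $Q$, then

$$
F=\min_Q\Big\{\frac1K I(Z;y|V_Q)+\chi(Q)\Big\}+o(1). \tag{5}
$$

*Proof.* Since $I(X;y|H)=I(Z;y)-I(H;y)$, it suffices to compute $I(H;y)$.

**Step 1: Interpolation.** Let $\Omega$ be the set of $p=(s,Q,\Lambda)\in\mathbb R\times\mathcal H^2$ with $p\succeq0$, componentwise, and $\Delta=(1-s)I-Q\succ0$. Under a reference law $\mathbb P_0$, take the following to be independent:

- $y$ and $X$, with their marginal laws;
- $H_s$, of size $n\times LK$, with i.i.d. $\mathcal{CN}(0,s)$ entries;
- $V$ and $\Xi$, of size $n\times Lm$, with row covariances $Q$ and $\Delta$;
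- $\Theta$, block diagonal like $X$, whose $l$th block has row covariance $\Lambda_l$.

The matrix $Z=H_sX/\sqrt K+V+\Xi$ is standard and independent of $X$. Put $\rho(Z,y)=e^{\imath_0}$, and let $\mathbb P$ have density $\rho(Z,y)e^{2\Re\operatorname{tr}\Theta^*X-K\operatorname{tr}\Lambda}$ relative to $\mathbb P_0$. Under $\mathbb P$, the law of $(Z,y)$ does not depend on $p$, and $\Theta$ equals $X\Lambda$ plus independent noise. The log-density of the data $\mathcal G_p=(y,H_s,V,\Theta)$ is

$$
\ell_p=\log\int\rho_\Delta\big(H_sX'/\sqrt K+V,\,y\big)\,e^{2\Re\operatorname{tr}\Theta^*X'-K\operatorname{tr}\Lambda}\,dX',
$$

where $\rho_\Delta(A,y)$ is the average of $\rho(A+\Xi,y)$ over $\Xi$ under $\mathbb P_0$. Let $f_K(p)=\mathbb E\ell_p/K$. The rest of this step uses only $\rho\ge0$, $\mathbb E_0\rho=1$, and $\mathbb E_0\rho^2\le Ke^{\beta K}$.

Put $G=\mathbb E[\Xi\Delta^{-1}|\mathcal G_p,X]$. Relative entropy with respect to a Gaussian law is at least that of a shift with the same mean. Hence

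$$
\operatorname{tr}G\Delta G^*\le\mathbb E[\log\rho-\log\rho_\Delta\mid\mathcal G_p,X].
$$

By Markov's inequality, each of the events $\{\log\rho>\beta K+\log K+x\}$ and $\{\log\rho_\Delta<-x\}$ has probability at most $e^{-x}$. Therefore

$$
\mathbb E\|G\|^{2q}\le c_qK^q\qquad(q\ge1), \tag{6}
$$

uniformly when $\Delta$ is bounded away from singularity.

Let hats denote expectations given $\mathcal G_p$, and put $M=\mathbb E[GX^*|\mathcal G_p]/\sqrt K$. Differentiating in the data gives

$$
d\ell_p=2\Re\big(\operatorname{tr}M^*dH_s+\operatorname{tr}\hat G^*dV+\operatorname{tr}\hat X^*d\Theta\big).
$$

With $\Pi$ the projection onto $\mathcal H$, define

$$
r(p)=K^{-1}\big(\|M\|^2,\ \Pi(\hat G^*\hat G),\ \hat X^*\hat X\big)\succeq0 .
$$

All moments of $r$ are locally bounded, by (6) and $X^*X=KI$.

Along a segment from $p$ to $p+e$ with $e\succeq0$, realize $(H_s,V,\Theta)$ as a $\mathbb P_0$-Brownian motion, keeping $Z$ fixed. Then $e^{\ell}$ and its gradient in the data are $\mathbb P_0$-martingales. Thus $M,\hat G,\hat X$ are $\mathbb P$-martingales, and $r$ is a submartingale in the order $\preceq$. Itô's formula and Girsanov's theorem give

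$$
\ell_{p+e}-\ell_p=K\int_0^1\langle r(p+\tau e),e\rangle\,d\tau+\mathcal M, \tag{7}
$$

where the continuous $\mathbb P$-martingale $\mathcal M$ has quadratic variation twice the first term. In particular, $f_K$ is nondecreasing and locally Lipschitz, uniformly in $K$, and

$$
\langle r(p),e\rangle\le\tfrac1K\mathbb E[\ell_{p+e}-\ell_p|\mathcal G_p],\qquad
\langle\mathbb Er(p),e\rangle\ge f_K(p)-f_K(p-e). \tag{8}
$$

By the polar decomposition, $X$ can be coupled to a matrix $X^{\mathrm g}$ with standard blocks so that

$$
\mathbb E\|X-X^{\mathrm g}\|^2=O(1). \tag{9}
$$

The law of $\Theta$ therefore has relative entropy $O(1)$ with respect to the Gaussian law with the same second moments. Its relative entropy with respect to $\mathbb P_0$ is thus $K\psi(\Lambda)+O(1)$. By the chain rule and convexity, the other data add between $0$ and $\mathbb E\log\rho$. At $s=0$ the density factorizes. Hence, up to $o(1)$,

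$$
\psi(\Lambda)\le f_K(p)\le\psi(\Lambda)+\beta,\qquad f_K(0,Q,\Lambda)=f_K(0,Q,0)+\psi(\Lambda). \tag{10}
$$

**Step 2: Reduction to the concentrated case.** Define the random function $\Phi_K(p)=\mathbb E[\ell_p|Z,y]/K$. Given $(Z,y,X)$, the matrices in $\mathcal G_p$ are jointly Gaussian, with covariance no larger than under $\mathbb P_0$. Also, $\mathbb E[\ell_p|Z,y,X]$ does not depend on $X$, by unitary invariance within each group. The Gaussian Poincaré inequality and (6) give

$$
\mathbb E\big(\ell_p-K\Phi_K(p)\big)^2\le cK. \tag{11}
$$

By (7) and the Burkholder–Davis–Gundy inequality, $\mathbb E|\Phi_K(p)-\Phi_K(p')|^{2q}\le c_q|p-p'|^q$ locally for ordered pairs. The same holds for other nearby pairs, by passing through a common upper bound. Since $\Phi_K(0)=0$, Kolmogorov's criterion shows that continuous versions of $\Phi_K$ are tight for locally uniform convergence on $\Omega$. It suffices to prove the theorem along subsequences on which they converge in law.

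Fix any function $f$ in the support of the limit law. There are shrinking neighborhoods of $f$ such that the event $E_K$ that $\Phi_K$ lies in the $K$th neighborhood has probability at least $K^{-1/2}$. This event depends only on $(Z,y)$. Conditioning on it replaces $\rho$ by $\rho'=\rho1_{E_K}/\mathbb P(E_K)$, to which Step 1 applies.

The new log-density satisfies $\ell'_p\le\ell_p+\frac12\log K$ and $\mathbb E'e^{\ell_p-\ell_p'}\le1$. Thus $\mathbb E'|\ell_p'-\ell_p|=O(\log K)$. Under $\mathbb P'$, the bound (11) holds with $cK^{3/2}$. It follows that

$$
\ell'_p/K\to f(p)\quad\text{in }L^1(\mathbb P')\text{ for every }p. \tag{12}
$$

So $f$ is nondecreasing and locally Lipschitz, and it satisfies (10) exactly. In Steps 3–5 we drop the primes and prove, for $0<\theta<1$, that

$$
f(\theta,0,0)=\Psi_\theta:=\max_{0\preceq Q\prec I}\{f(0,\theta Q,0)-\chi(Q)\}. \tag{13}
$$

**Step 3: A differential equation.** Let $p$ be an interior point at which $f$ is differentiable. Apply (8) with $\epsilon e$, use (12), and let $\epsilon\to0$. The first inequality shows that the positive part of $\langle r(p)-\nabla f(p),e\rangle$ vanishes in $L^1$. The second shows that its mean is asymptotically nonnegative. Hence $r(p)\to\nabla f(p)$ in $L^1$. On the set of such points, $\nabla f$ is therefore nonnegative and nondecreasing, and

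$$
f(p)-f(p-e)\le\langle\nabla f(p),e\rangle\le f(p+e)-f(p)\qquad(e\succeq0), \tag{14}
$$

each inequality holding whenever its terms are defined.

Let $\lambda$ be the largest eigenvalue of the covariance of the entries of $X$ given $\mathcal G_p$. Moving from $p$ to $p+\epsilon e$, with $e=(0,0,I)$, reveals $X$ in white noise of variance $1/\epsilon$. Applying the law of total variance along the top eigenvector gives

$$
\mathbb E\lambda\le\epsilon^{-1}+\mathbb E\|\hat X_{p+\epsilon e}-\hat X_p\|^2=\epsilon^{-1}+K\langle\mathbb Er(p+\epsilon e)-\mathbb Er(p),e\rangle .
$$

By (8), the upper limit of the last inner product is at most $[f(p+2\epsilon e)-f(p+\epsilon e)]/\epsilon-\langle\nabla f(p),e\rangle$. This vanishes with $\epsilon$, so $\mathbb E\lambda=o(K)$. By Cauchy–Schwarz,

$$
\|\sqrt KM-\hat G\hat X^*\|^2\le Lm\,\lambda\,\mathbb E[\|G\|^2|\mathcal G_p]=o(K^2)
$$

in probability. Hence $\|M\|^2/K=\operatorname{tr}(\hat G^*\hat G\hat X^*\hat X)/K^2+o(1)$ in probability, and

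$$
\partial_sf=\operatorname{tr}(\nabla_Qf\,\nabla_\Lambda f)\quad\text{almost everywhere}. \tag{15}
$$

**Step 4: Upper bound in (13).** For $s<\theta$ and $Q\prec(\theta-s)I$, put $\nu=1-s/\theta$ and

$$
U(s,Q,\Lambda)=\Psi_\theta+\nu\chi\big(Q/(\theta\nu)\big)+\nu\psi(\Lambda/\nu).
$$

Then $U\ge f$ at $s=0$. Conjugacy and the Fenchel–Young inequality give

$$
\partial_sU=\theta^{-1}\big[\psi(\theta\nabla_QU)+\chi(\nabla_\Lambda U)\big]\ge\operatorname{tr}(\nabla_QU\,\nabla_\Lambda U).
$$

Fix $\theta'<\theta$ and $\eta,\eta'>0$. The function $f-U-\eta s-\eta'\operatorname{tr}\Lambda$ attains its maximum over $s\le\theta'$. This follows from (10), from $\nu\psi(\Lambda/\nu)\ge\psi(\Lambda)$, and from the blow-up of $\chi$.

Suppose a maximizer has $s>0$. Let $(a,A_1,A_2)\succeq0$ be a limit of gradients of $f$ at points that approach it and satisfy (15). Passing to the limit in (14) and using maximality gives

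$$
a\ge\partial_sU+\eta,\qquad A_1\preceq\nabla_QU,\qquad A_2\preceq\nabla_\Lambda U+\eta'I.
$$

But $a=\operatorname{tr}A_1A_2\le\partial_sU+\eta'\operatorname{tr}A_1$, and (6) bounds $\operatorname{tr}A_1$ in terms of $\beta$ and $\theta$. This is a contradiction when $\eta'/\eta$ is small. The maximum is thus attained at $s=0$ and is nonpositive. Hence $f(\theta',0,0)\le\Psi_\theta+\eta$. Let $\eta\to0$ and $\theta'\to\theta$.

**Step 5: Lower bound in (13).** Choose a basis $e_j\succeq0$ of $\mathbb R\times\mathcal H^2$ and independent uniform variables $\xi_j\in[0,\epsilon]$. The function $g(p)=\mathbb Ef(p+\sum_j\xi_je_j)$ is continuously differentiable, and $g\ge f$.

When one $\xi_j$ changes, $\nabla_Qf$ and $\nabla_\Lambda f$ move in the same direction. The trace of the product of their changes is therefore nonnegative. Averaging over one $\xi_j$ at a time, as in Harris's inequality [17], turns (15) into

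$$
\partial_sg\ge\operatorname{tr}(\nabla_Qg\,\nabla_\Lambda g).
$$

Fix $0\preceq Q\prec I$. For $0\le s\le\theta$, let

$$
\mu(s)=\min_{\Lambda\succeq0}\{g(s,(\theta-s)Q,\Lambda)-\operatorname{tr}\Lambda Q\}.
$$

By (10), the minimizers lie in a compact set, so $\mu$ is Lipschitz. At a minimizer, $\nabla_\Lambda g\succeq Q$. The $s$-derivative of the expression in braces is then at least $\operatorname{tr}[\nabla_Qg(\nabla_\Lambda g-Q)]\ge0$. Thus $\mu(s)-\mu(s-h)\ge-o(h)$, and $\mu$ is nondecreasing. Consequently,

$$
g(\theta,0,0)\ge\mu(\theta)\ge\mu(0)\ge f(0,\theta Q,0)-\chi(Q).
$$

Letting $\epsilon\to0$ completes the proof of (13).

**Step 6: Conclusion.** Return to the original law, so that the limit $f$ is random. We have

$$
F=\tfrac1KI(Z;y)-\mathbb E\max_{Q\in\mathcal Q_K}\{\Phi_K(0,Q,0)-\chi(Q)\}.
$$

Jensen's inequality gives $\mathbb Ee^{K\Phi_K(0,Q,0)}\le e^{\beta K}$, and $\mathcal Q_K$ has polynomial size. The maximum, which is nonnegative, is therefore uniformly integrable. With probability tending to one, it is attained in the compact set $\{\chi\le\beta+1\}$. Its mean thus converges to $\mathbb E\Psi_1$, where $\Psi_1$ is defined as in (13).

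By (13), $I(H_\theta;y)/K=\mathbb E\Phi_K(\theta,0,0)\to\mathbb E\Psi_\theta$, and $\Psi_\theta\uparrow\Psi_1$ as $\theta\uparrow1$. Write $H=H_\theta+H'$ with independent parts. Then

$$
0\le I(H;y)-I(H_\theta;y)\le I(H';y|H_\theta,X)=I(Z;y|V_{\theta I}).
$$

So (4) gives $I(H;y)/K\to\mathbb E\Psi_1$, which is the first claim. Under the variance condition, $f(0,\cdot,0)$ is deterministic, and (5) follows. ∎

The order of expectation and minimum in (3) matters when the hardware has global modes, such as a failure of the whole array. For linear hardware, (5) is a deterministic equivalent of the kind known from random matrix theory [18], [19].

### 3.2. Capacity Region

Fix Gram matrices $S=\mathrm{diag}(S_1,\ldots,S_L)$ and a set $\mathcal A$ of groups. For the frame input $\mathsf X_l=X_lS_l^{1/2}$, let

$$
J_{\mathcal A}(S)=\tfrac1KI(X_{\mathcal A};y|X_{\mathcal A^c},H).
$$

Let $F_{\mathcal A}(S)$ be the quantity (3) for the test channel with input $Z_{\mathcal A}$ and output $(y,Z_{\mathcal A^c})$. The next lemma, which uses the classical symmetrization argument (cf. [20]), reduces all inputs to these.

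**Lemma 1.** For any joint law of the symbols in a frame,

$$
I(\mathsf X_{\mathcal A};y|\mathsf X_{\mathcal A^c},H)\le K\,\mathbb EJ_{\mathcal A}(S)+Lm^2\log(1+cN\,\mathbb E\operatorname{tr}S).
$$

*Proof.* Multiply each $\mathsf X_l$ from the left by an independent Haar unitary matrix. If we condition on these matrices, the left side is unchanged, by the invariance of $H$. Removing the conditioning cannot decrease it, since $y$ depends on them only through the rotated inputs.

We may thus assume $\mathsf X_l=X_lS_l^{1/2}$ with $X$ independent of $S$. The left side then equals $I(X_{\mathcal A},S_{\mathcal A};y|X_{\mathcal A^c},S_{\mathcal A^c},H)$, which is at most $K\,\mathbb EJ_{\mathcal A}(S)+I(S;y|X,H)$. Given $(X,H)$, the noiseless signal lies in a subspace of dimension at most $Lm^2$. Its mean energy is at most $cN\,\mathbb E\operatorname{tr}S$. The capacity of the Gaussian channel therefore bounds $I(S;y|X,H)$ as claimed. ∎

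Let $R_l$ be the rate of each UE in group $l$. Let $\mathcal R(\epsilon)$ be the set of $R\ge0$ for which some random $S$, with $\mathbb E\operatorname{tr}S_l\le m$ for all $l$, satisfies

$$
\sum_{l\in\mathcal A}R_l\le\frac1m\mathbb EF_{\mathcal A}(S)+\epsilon\qquad\text{for all }\mathcal A.
$$

**Theorem 2.** Let $N=O(K)$ and $T/K\to\infty$. For every $m>2D$, there is a sequence $\epsilon_K\to0$ with the following properties.

(a) Every achievable rate tuple lies in $\mathcal R\big(\frac{2DB+\Gamma}{mK}+\epsilon_K\big)$. This holds even if the BS knows the channels and the UEs of each group cooperate.

(b) If $R\in\mathcal R(\epsilon)$, then the rates $(R_l-\epsilon-\epsilon_K)^+$ are achievable without channel knowledge. For stable hardware, independent Gaussian codebooks with time sharing achieve them. For all other hardware, they are achieved with cooperation within the groups.

*Proof.* The first condition in (4) holds because $\mathbb Ee^{\imath_0}\le2^{mB}$. The second holds for bounded $S$, because the information about the unknown part of the test signal is at most its received energy, $c(1-\theta)N\operatorname{tr}S$. Theorem 1 applies to arbitrary sequences, so $J_{\mathcal A}-F_{\mathcal A}\to0$ uniformly on bounded sets. Both functions are bounded uniformly in $S$, by the first condition and Step 6. Markov's inequality then gives

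$$
\mathbb E|J_{\mathcal A}(S)-F_{\mathcal A}(S)|\to0\quad\text{uniformly over laws with }\mathbb E\operatorname{tr}S\le Lm. \tag{16}
$$

(a) Let $Y$ be the output of a coherence block. By Fano's inequality, $KT\sum_{l\in\mathcal A}R_l$ is at most the average over blocks of $I(\mathsf X_{\mathcal A};Y|\mathsf X_{\mathcal A^c},H)$, where $\mathsf X$ now covers the whole block. Pad the block with fewer than $m$ zeros and cut it into frames with outputs $y_j$. The discarded samples carry at most $2DB$ nats per frame. For the others,

$$
I(\mathsf X_{\mathcal A};y_j|y_{<j},\mathsf X_{\mathcal A^c},H)\le I(\mathsf X_{\mathcal A};y_j|\mathsf X_{\mathcal A^c},H)+I(y_j;y_{<j}|\mathsf X,H). \tag{17}
$$

Different frame outputs involve disjoint noise samples, so the last term is at most $\Gamma$. The preceding term can only grow if $\mathsf X$ is restricted to frame $j$. Apply Lemma 1, mix the laws of $S$ over frames and blocks, and use (16).

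(b) By Carathéodory's theorem, we may assume that $S$ takes finitely many values. Time-share these across blocks, and send independent frames $X_lS_l^{1/2}$. Independence of the frames and the chain rule give

$$
I(\mathsf X_{\mathcal A};Y|\mathsf X_{\mathcal A^c},S)\ge\lfloor T/m\rfloor K\,\mathbb EJ_{\mathcal A}(S)-I(H;Y|\mathsf X,S). \tag{18}
$$

There are $L(D+1)NK$ channel coefficients, and the mean received energy is $O(NT)$. The last term is therefore $O(NK\log(T/K))=o(KT)$.

The left side of (18) is nonnegative and increasing in $\mathcal A$. Applying (16) and (18) to the groups whose reduced rate is positive shows that the reduced rates meet all constraints of the multiple-access coding theorem [21], with one encoder per group.

For stable hardware, replace $X$ by $X^{\mathrm g}$, which makes the UEs independent and Gaussian. By (9), the noiseless signal in a frame changes by mean energy $O(1)$. The outputs can thus be coupled to differ in $o(K)$ bits on average. By Fano's inequality, each output has entropy $o(K)$ given the other. The mutual information of a frame therefore changes by $o(K)$.

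The coding theorem now has one constraint for each set of UEs. Its right side is submodular and symmetric within groups, and hence concave in the number of UEs taken from each group. It suffices to check unions of whole groups, which we have done. ∎

The gap between (a) and (b) is $O(1/m)+o(1)$, so the theorem determines the capacity region. For the usual architecture, a single receiver chain determines the answer.

**Corollary 1.** Let $L=1$, $N/K\to\alpha$, and $T/K\to\infty$. Suppose the antennas have i.i.d. channels with a fixed law, and independent copies of one fixed receiver chain. Then $F(S)$ converges to

$$
F_\alpha(S)=\min_Q\{\alpha I(z;y|v_Q)+\chi(Q)\},
$$

where $z,v_Q,y$ refer to one antenna. Moreover,

$$
\log\big(1+\alpha I(z;y)\big)\le F_\alpha(S)\le\alpha I(z;y). \tag{19}
$$

If $D=\Gamma=0$, the capacity per UE converges to the upper concave envelope of $F_\alpha$ for $m=1$, evaluated at $S=1$.

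*Proof.* The density $\imath_Q$ is a sum of $N$ i.i.d. terms whose variance is bounded in terms of the output alphabet. Thus (5) applies, uniformly for bounded $S$. Taking $Q=0$ gives the upper bound.

Write $z$ as a sum of many i.i.d. pieces. Since they are independent, each successive piece adds at least as much information about $y$ as the previous one. Hence $I(v_{qI};y)\le qI(z;y)$. If $q$ is the largest eigenvalue of $Q$, the objective is therefore at least $\alpha(1-q)I(z;y)-q-\log(1-q)$. Minimizing over $q$ gives the lower bound. The last claim is Theorem 2 with $m=1$. ∎

By (19), every fixed chain that passes any information gives unbounded rates as $\alpha\to\infty$. In this setting, the robustness conjecture holds without any model of the distortion.

### 3.3. Scaling Laws on Hardware Imperfections

Theorem 1 places no limit on the number of antennas, so it also covers very large arrays of very poor chains. Consider one cell of the model in [3], with equal path losses and with the distortion variance replaced by its mean at full power:

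$$
y_n(t)=e^{\mathrm i\phi_n(t)}\sqrt{\gamma/K}\sum_{k=1}^Kh_{nk}x_k(t)+w_n(t),\qquad \gamma=\frac{P}{\kappa^2P+\xi\sigma^2}.
$$

The variables $h_{nk}$ and $w_n(t)$ are i.i.d. $\mathcal{CN}(0,1)$. Here $P$ is the total received power per antenna, $\kappa$ is the error vector magnitude, and $\xi\sigma^2$ is the amplified noise variance. The phases are independent Wiener processes with innovation variance $\delta$ and uniform initial values.

As in [3], we require $\mathbb E|x_k(t)|^2\le1$ for every $t$. We also require $\mathbb E|x_k(t)|^4\le\zeta$ for a fixed $\zeta\ge2$. Let $C_K$ be the supremum of $I(\mathsf X;Y|H)/(KT)$ over independent UEs that meet these constraints.

**Theorem 3.** Let $K,T\to\infty$, $\gamma\to0$, and $\log N=o(K)$. Let $\delta\ge\delta_0>0$ depend arbitrarily on $K$. If

$$
b_K=\frac NK\gamma^2\coth\frac\delta2\ \to\ b\in[0,\infty],
$$

then

$$
C_K\to C(b)=\begin{cases}b/2,&b\le1,\\ \log b+\dfrac1{2b},&b\ge1.\end{cases} \tag{20}
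$$

I.i.d. Gaussian symbols attain the limit. They also attain it without channel knowledge if $T/(N\log N)\to\infty$.

*Proof.* The case $b=\infty$ follows by discarding antennas, so let $b<\infty$. Consider one antenna and one frame, with $S$ bounded. Let $z$ be a row of $ZS^{1/2}$. The likelihood ratio of $y$ relative to pure noise is

$$
\mathbb E_\phi\, e^{2\sqrt\gamma\,\Re\sum_t\bar y_te^{\mathrm i\phi(t)}z_t-\gamma\|z\|^2}
=1+\gamma\sum_{s,t}e^{-\delta|s-t|/2}z_s\bar z_t(\bar y_sy_t-1_{s=t})+O(\gamma^2).
$$

Odd powers of $\sqrt\gamma$ vanish because the initial phase is uniform. The expansion holds in every $L^q$, uniformly in $\delta$, and the ratio is at least $e^{-\gamma\|z\|^2}$.

The functions $\bar y_sy_t-1_{s=t}$ are orthonormal under pure noise. For a circular Gaussian vector, $\operatorname{Var}(z_s\bar z_t)=\mathbb E|z_s|^2\,\mathbb E|z_t|^2$. Expanding $x\log x$ at $x=1$ therefore gives

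$$
I(z;y|v_Q)=\frac{\gamma^2}2\sum_{s,t}e^{-\delta|s-t|}(S_{ss}S_{tt}-\pi_s\pi_t)+O(\gamma^3), \tag{21}
$$

where $\pi_t=(S^{1/2}QS^{1/2})_{tt}$. The expansion also shows that, for one antenna, $\mathbb E\imath_Q^2=O(\gamma^2)$ and $\mathbb Ee^{\imath_0}=1+O(\gamma^2)$. Since $N\gamma^2=O(K)$, all hypotheses of Theorem 1 hold. Thus $J(S)$ is given by (5) and (21), up to $o(1)$, uniformly for bounded $S$.

The matrix with entries $(N/K)\gamma^2e^{-\delta|s-t|}$ has row sums at most $b_K$. Its total sum is at least $mb_K-c'$, where $c'$ denotes constants independent of both $K$ and $m$. Also,

$$
C(b)=\min_{0\le q<1}\big\{\tfrac b2(1-q^2)-q-\log(1-q)\big\},
$$

with minimizer $q=(1-1/b)^+$.

*Achievability.* For $S=I$, we have $\pi_t=Q_{tt}$. The quadratic form in $\pi$ is at most $b_K\sum_t\pi_t^2$, and Hadamard's inequality gives $\chi(Q)\ge\sum_t\chi(\pi_t)$. Hence $J(S)\ge mC(b)-c'-o(1)$ as $S\to I$.

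Gaussian symbols have the form $XS^{1/2}$, with $S$ independent of $X$ and $S\to I$ in probability. Their rate is thus at least $C(b)-c'/m-o(1)$. As in (18), removing the channel knowledge costs at most $(N/T)\log(1+T/K)$ per UE.

*Converse.* Each $S_{tt}$ has mean at most $1$ and variance at most $\zeta/K$. With probability $1-O(1/K)$, all $S_{tt}$ in a frame are at most $1+\epsilon$. Taking $Q=qI$ then gives $J(S)\le mC(b(1+\epsilon)^2)+o(1)$. On the remaining event, use $J(S)\le m\log(1+cN\operatorname{tr}S)$. By Jensen's inequality and $\log N=o(K)$, this event contributes $o(1)$. The error term in Lemma 1 is $o(K)$ as well.

It remains to bound the last term in (17). Fix one antenna and condition on its signal $z(t)$. Let time $0$ be the end of the previous frame. Let $a_j$ and $a_j'$ be the conditional means of $e^{\mathrm ij\phi(0)}$ given the past and the future outputs, respectively.

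By Pinsker's inequality, one sample raises the mean square of such a conditional mean by at most $2\gamma|z(t)|^2$. One step of drift, in either direction of time, multiplies it by $e^{-j^2\delta}$. Thus

$$
\mathbb E|a_j|^2\le2\gamma\sum_{t\le0}e^{-j^2\delta|t|}|z(t)|^2,\qquad
\mathbb E|a_j'|^2\le2\gamma\sum_{t\ge1}e^{-j^2\delta t}|z(t)|^2 .
$$

Past and future are independent given $\phi(0)$. Their joint density relative to the product of their marginals is therefore $1+\sum_{j\ne0}a_j\overline{a_j'}$. Relative entropy is at most the chi-square divergence, so Minkowski's inequality bounds their mutual information by

$$
\Big(\sum_{j\ne0}\sqrt{\mathbb E|a_j|^2\,\mathbb E|a_j'|^2}\Big)^2\le c'\gamma^2\Big(\sum_te^{-\delta_0|t|}|z(t)|^2\Big)^2 .
$$

Since $\mathbb E|z(t)|^4\le2(1+\zeta/K)$, summing over antennas gives at most $c'N\gamma^2\le c'K$ per frame. Hence $C_K\le C(b(1+\epsilon)^2)+c'/m+o(1)$. Let $\epsilon\to0$ and $m\to\infty$. ∎

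In this regime, the rate per UE stays bounded away from zero if and only if

$$
\kappa^2+\xi\sigma^2/P=O\big(\sqrt{N/K}\big).
$$

The square-root exponent found in [3] for one receiver is thus a limit for all receivers when there are many UEs. Phase drift enforces it even with perfect channel knowledge. On the other hand, a growing $\delta$ changes only the bounded factor $\coth(\delta/2)$, so no logarithmic restriction on $\delta$ is needed.

## 4. Numerical Results

The table evaluates the limit (20); it is not a simulation of a finite system. It shows the normalized number of antennas per UE, $\gamma^2N/K$, needed for a given rate.

| Rate per UE | $\delta=0.1$ | $\delta=0.5$ | $\delta=1$ | $\delta=2$ | $\delta\to\infty$ |
|---|---|---|---|---|---|
| 1 bit/channel use | 0.07 | 0.34 | 0.65 | 1.07 | 1.40 |
| 2 bit/channel use | 0.17 | 0.85 | 1.60 | 2.64 | 3.46 |

Going from $\delta=1$ to completely incoherent oscillators requires about 2.2 times as many antennas. Doubling the additive impairments requires four times as many.

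## 5. Conclusion

We determined the many-user capacity region of the massive MIMO uplink with general nonlinear receiver hardware. It is expressed through the response of the hardware to Gaussian test signals, and independent Gaussian codebooks achieve it whenever the hardware is stable. Under Wiener phase drift, the same analysis gives a closed-form limiting capacity and a necessary and sufficient scaling law.

The results are asymptotic in $K$, with no rate of convergence, and they assume optimal decoding. Without channel knowledge, the bounds are shown to meet only for long coherence blocks. The capacity for $T$ proportional to $K$, where pilot contamination matters, is not determined here.
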